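\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pd}{pd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Flags and freeness for graded triangular bases}
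\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main results of Brundan's theory of graded
triangular bases: the homological criteria for finite and semi-infinite flags,
Ext-orthogonality, and BGG reciprocity. The point is that a module has a proper
standard flag exactly when it has a suitable basis of products $xv$, where $x$
runs over the left-hand factors of the triangular basis. A few lines of linear
algebra show that this property passes to syzygies and is detected by one Tor
group. The argument needs no spectral sequences, no reordering of flags, and no
comparison of Ext groups with those of truncated algebras. It also removes the
Noetherian hypotheses from Brundan's theorem on global dimension.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B}, Brundan extended highest weight theory to a class of graded algebras
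which need be neither unital nor Noetherian. The class contains the path algebra
of the nil-Brauer category \cite{BWW}, and was designed with Kac-Moody
2-categories in mind. The central results are that standard flags are detected by
Ext groups and that projective modules satisfy BGG reciprocity. Our purpose is to
prove these results, in the same generality, by a much shorter route.

Let $\kk$ be an algebraically closed field. Let
$A=\bigoplus_{i,j\in\bI}1_iA1_j$ be a $\Z$-graded $\kk$-algebra, the $1_i$ being
orthogonal idempotents of degree zero. The graded pieces of each $1_iA1_j$ are
assumed to be finite-dimensional, and to vanish in sufficiently negative degrees.

\begin{definition}[{\cite[Def.~1.1]{B}}]\label{basis}
A \emph{graded triangular basis} for $A$ consists of:
\begin{itemize}
\item a poset $\Lambda$ in which each element has finitely many elements below it;
\item a subset $\bS\subseteq\bI$ and a map $\bS\to\Lambda$, $s\mapsto\dot s$,
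with finite fibers $\bS_\lambda$;
\item sets of homogeneous elements $\X(i,s)\subset 1_iA1_s$,
$\HH(s,t)\subset 1_sA1_t$ and $\Y(t,j)\subset 1_tA1_j$, for $i,j\in\bI$ and
$s,t\in\bS$.
\end{itemize}
Writing $\X(s)=\bigcup_i\X(i,s)$ and $\Y(t)=\bigcup_j\Y(t,j)$, we require the
following.
\begin{enumerate}
\item[(A1)] As $s,t$ run over $\bS$, the elements $xhy$ with $x\in\X(s)$,
$h\in\HH(s,t)$, $y\in\Y(t)$ form a basis of $A$.
\item[(A2)] Both $\X(s,s)$ and $\Y(s,s)$ equal $\{1_s\}$.
\item[(A3)] If $s\neq t$ in $\bS$, then $\X(s,t)$ is empty unless $\dot s>\dot t$,
$\HH(s,t)$ is empty unless $\dot s=\dot t$, and $\Y(s,t)$ is empty unless
$\dot s<\dot t$.
\end{enumerate}
\end{definition}

A fourth axiom is imposed in \cite{B}; we shall not need it. To each
$\lambda\in\Lambda$ is attached a unital subquotient $A_\lambda$ of $A$, its
Cartan algebra. The irreducible modules of the Cartan algebras, indexed by a set
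$\bB$, give rise to standard and proper standard modules
$\Delta(b),\bar\Delta(b)$ and to their costandard counterparts
$\nabla(b),\bar\nabla(b)$. We prove the following, numbering the results of
\cite{B} as in its arXiv version.
\begin{itemize}
\item The heads $L(b)$ of the standard modules are the irreducible graded
$A$-modules, up to degree shift (Theorem~\ref{irr}; \cite[Th.~4.3]{B}).
\item Let $V$ be locally finite-dimensional and bounded below. It has an
ascending $\Delta$-flag if and only if $\Ext^1_A(V,\bar\nabla(b))=0$ for all $b$,
and then the higher Ext groups vanish too. It has a finite $\Delta$-flag if and
only if, in addition, its support is finite. The same is true with
$(\bar\Delta,\nabla)$ in place of $(\Delta,\bar\nabla)$. This is the main theorem
(Theorem~\ref{main}; \cite[Th.~8.3, 10.5]{B}). Its dual is Theorem~\ref{dual}
(\cite[Th.~8.8, 10.7]{B}).
\item Ext-orthogonality and BGG reciprocity hold
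(Corollaries~\ref{orth}, \ref{bgg} and \ref{bgginj};
\cite[Th.~7.5, Cor.~8.4, 8.9]{B}).
\end{itemize}
The method also gives quick proofs of the two supplementary results of \cite{B},
on global dimension and on pure standard modules; see Section~\ref{more}. The
first of these turns out to need no Noetherian hypothesis.

Here is the idea. Given a module $V$, divide each weight space by the part
generated by lower weights, choose a basis of the quotient, and lift it to a
family $G$ in $V$. The products $xv$ with $v\in G$ always span $V$. We call $V$
\emph{$\X$-free} if they form a basis. This is a restatement of the existence of
an ascending $\bar\Delta$-flag, and for $V=A1_j$ it is axiom (A1). Now let
$0\to K\to P\to V\to0$ be exact with $P$ an $\X$-free module. The family $G$ for
$P$ may be chosen to consist of a part in $K$ and a part lifted from $V$. One then
reads off when $V$ is $\X$-free, and sees that $K$ is $\X$-free whenever $V$ is.
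This is Lemma~\ref{key}, and the homological statements follow from it by
dimension shifting.

By comparison, the proof in \cite[\S\S6--10]{B} first establishes Ext-vanishing
between layers, in order to reorder flags. It compares the homological algebra of
$A$ with that of its quotients and of its idempotent truncations, through two
Tor-vanishing lemmas and several Grothendieck spectral sequences. It then obtains
finite flags by induction on the support, and semi-infinite flags by a further
truncation and limit argument. All of this is replaced by Section~\ref{free}
below, which treats the finite and semi-infinite cases together.

We end the introduction with some remarks on earlier work.
\begin{itemize}
\item The definitions, and the statements in the list above, are Brundan's. They
build on the ungraded theory of \cite{BS,GRS} and the Noetherian graded theory of
\cite{K}. Ext criteria for flags go back to Donkin \cite{Do}; see \cite{DR2,ADL}
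for finite-dimensional algebras. Sections~\ref{prelim} and \ref{first} contain
nothing new. They give short versions of arguments in \cite[\S\S2--4]{B}, so that
no result of that paper has to be quoted.
\item The model for $\X$-freeness is the freeness over $U(\mathfrak n^-)$ of
modules with a Verma flag \cite{H}, and its analog for triangular categories
\cite{SS}. Lemma~\ref{key} imitates the classical Tor criterion for freeness of
graded modules \cite{E}. The difference is that the elements $x$ need not span a
subalgebra, so there is no ring over which $V$ is free.
\item The closest work we know is on linear Reedy categories, by Dalezios and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{DS} and by Di, Li and Liang \cite{DLL}. Trace
filtrations and Tor against right standard modules appear in \cite{DS}. Both
papers lift cotorsion pairs by means of latching maps, whose cokernels correspond
to our functors $F_\lambda$. Theorem~\ref{transfer} is a statement of that kind.
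These papers assume that the two halves of the factorization are subcategories,
which Definition~\ref{basis} does not provide.
\item Dhillon \cite{Dh} and, for graded triangular bases, Zhou \cite{Z} recover a
module from its derived weight spaces by a spectral sequence.
Theorem~\ref{tor} is an elementary counterpart of the case in which such a
spectral sequence degenerates.
\end{itemize}

We use without proof only basic homological algebra and the structure theory of
finite-dimensional graded algebras.

\section{Graded algebras and their modules}\label{prelim}

In this section, $R=\bigoplus 1_iR1_j$ satisfies the standing hypotheses on $A$,
but need not have a triangular basis. Modules are graded left modules with
$V=\bigoplus_i1_iV$, unless we say otherwise, and submodules are graded.
Homomorphisms are homogeneous of any degree, so that $\Hom$, $\Ext$ and $\Tor$ are
graded vector spaces. The symbol $\cong$ denotes an isomorphism of degree zero. We
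put $(qV)_d=V_{d-1}$ and $\dim_qV=\sum_d(\dim V_d)q^d$. For $f=\sum_d r_dq^d$, we
put $\overline f=\sum_d r_dq^{-d}$ and $V^{\oplus f}=\bigoplus_d q^dV^{\oplus r_d}$.
A \emph{free} module is a direct sum of shifts of the modules $R1_i$.

A module $V$ is \emph{locally finite-dimensional} if each $1_iV_d$ is
finite-dimensional. It is \emph{bounded below} (resp., \emph{above}) if, for each
$i$, we have $1_iV_d=0$ for $d\ll0$ (resp., $d\gg0$). We call it
\emph{admissible} (resp., \emph{coadmissible}) if it is locally
finite-dimensional and bounded below (resp., above). Finitely generated modules
are admissible. For irreducible $L$, the coefficient of $q^d$ in $[V:L]_q$ is the
largest number of sections isomorphic to $q^dL$ in a finite filtration of $V$.

The graded dual $V^\circledast=\bigoplus_{i,d}(1_iV_{-d})^*$ gives a duality
between locally finite-dimensional left and right modules. For any left module
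$V$ and right module $U$, tensor-hom adjunction gives
\begin{equation}\label{exttor}
\Ext^n_R(V,U^\circledast)\cong\Tor^R_n(U,V)^\circledast
\cong\Ext^n_{R^\op}(U,V^\circledast).
\end{equation}

\begin{lemma}\label{cover}
Let $L$ be irreducible with $1_iL_d\neq0$. Then $L$ has a projective cover $P_L$,
which is a summand of $q^dR1_i$ and has a unique maximal submodule. Moreover,
$\End_R(L)=\kk$, and $\dim_q\Hom_R(P_L,V)=[V:L]_q$ for locally finite-dimensional
$V$.
\end{lemma}

\begin{proof}
We may take $d=0$. Choose a primitive idempotent $f$ of the finite-dimensional
algebra $1_iR_01_i$ with $fL_0\neq0$, and let $P_L=Rf$. The algebra $fR_0f$ is
local, and a submodule $U\subseteq Rf$ is proper exactly when $fU_0$ lies in its
radical. So the sum of all proper submodules is proper, and $P_L$ is a projective
cover of $L$.

The space $\Hom_R(P_L,L)_0=fL_0$ is an irreducible $fR_0f$-module, hence is
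one-dimensional. No non-trivial shift of $L$ is isomorphic to $L$, since $L$ is
bounded below. Thus $\End_R(L)=\kk$. Finally, the number
$\dim\Hom_R(q^nP_L,V)_0$ is additive on short exact sequences, equals $1$ for
$V=q^nL$, and is non-zero only if $V$ has a subquotient $q^nL$. The last formula
follows by induction on this number.
\end{proof}

Dually, $I_L=(P_{L^\circledast})^\circledast$ is a coadmissible injective hull of
$L$, and $\dim_q\Hom_R(V,I_L)=\overline{[V:L]_q}$.

\begin{lemma}\label{nak}
Suppose that $R$ is unital. It has finitely many irreducible modules $L$ up to
isomorphism and shift, and for any module $U$ that is bounded below the following
hold.
\begin{enumerate}
\item If $U\neq0$, then $U$ has an irreducible quotient.
\item If $U$ is admissible and $\Ext^1_R(U,L)=0$ for all $L$, then
$U\cong\bigoplus_LP_L^{\oplus f_L}$ with
$f_L=\overline{\dim_q\Hom_R(U,L)}$. In particular, $U$ is projective.
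\end{enumerate}
\end{lemma}

\begin{proof}
For $n\gg0$, the ideal $M$ generated by the elements of degree $\geq n$ lies in
positive degrees, and it has finite codimension. Let $N/M$ be the graded Jacobson
radical of $R/M$. A power of $N$ lies in $M$, so $NU\neq U$ whenever $U$ is
non-zero and bounded below. In particular, $N$ kills every irreducible module. As
$R/N$ is finite-dimensional and graded semisimple, the first assertion and (1)
follow.

In (2), we have $U/NU\cong\bigoplus_LL^{\oplus f_L}$. The module
$Q=\bigoplus_LP_L^{\oplus f_L}$ is bounded below, and $Q/NQ\cong U/NU$. Lift this
isomorphism to a map $Q\to U$. It is onto, by (1) applied to the cokernel. Its
kernel $K$ lies in $NQ$, so is killed by every map $Q\to L$. Hence
$\Hom_R(K,L)\cong\Ext^1_R(U,L)=0$ for all $L$, and $K=0$ by (1).
\end{proof}

\section{Standard modules and irreducible modules}\label{first}

From now on, $A$ has a graded triangular basis. Put
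$e_\lambda=\sum_{s\in\bS_\lambda}1_s$, and call $\lambda$ a \emph{weight} of $V$
if $e_\lambda V\neq0$. For a lower set $\Gamma\subseteq\Lambda$, let
\[
J_\Gamma=\sum_{\mu\in\Gamma}Ae_\mu A,\qquad V_\Gamma=J_\Gamma V.
\]
We abbreviate $\{\mu\mid\mu<\lambda\}$ to ${<}\lambda$ in subscripts, and so on.
By (A1), $J_\Lambda=A$. So every non-zero module has a weight, and $V$ is the
directed union of the $V_\Gamma$ for finite lower sets $\Gamma$.

The \emph{level} of a basis element $xhy$ with $h\in\HH(s,t)$ is $\dot s=\dot t$.
By (A2) and (A3), a basis element in $Ae_\lambda$ has level $\leq\lambda$, and if
its level is $\lambda$ it has the form $xh$. Likewise, a basis element in
$e_\lambda A$ has level $\leq\lambda$, and if its level is $\lambda$ it has the
form $hy$.

\begin{lemma}\label{ideal}
The ideal $J_\Gamma$ is spanned by the basis elements with level in $\Gamma$.
\end{lemma}

\begin{proof}
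These elements lie in $J_\Gamma$. It remains to show that $Ae_\lambda A$ lies in
the span of the basis elements of level $\leq\lambda$. By induction, we may assume
the lemma for $J_{<\lambda}$. Modulo this ideal, $Ae_\lambda$, $e_\lambda A$ and
$e_\lambda Ae_\lambda$ are spanned by basis elements of level $\lambda$ of the
forms $xh$, $h'y$ and $h''$. Therefore $Ae_\lambda A$ is spanned modulo
$J_{<\lambda}$ by the products $x(hh')y$, hence by the basis elements $xh''y$ of
level $\lambda$.
\end{proof}

Let $A_{\geq\lambda}=A/J_{\not\geq\lambda}$. By Lemma~\ref{ideal}, we have
$J_{\not\geq\lambda}e_\lambda=J_{<\lambda}e_\lambda$ and
$e_\lambda J_{\not\geq\lambda}=e_\lambda J_{<\lambda}$. Moreover, the spaces
\[
D_\lambda=A_{\geq\lambda}e_\lambda,\qquad
E_\lambda=e_\lambda A_{\geq\lambda},\qquad
A_\lambda=e_\lambda A_{\geq\lambda}e_\lambda
\]
have as bases the images of the elements $xh$, $hy$ and $h$ of level $\lambda$,
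respectively. Thus $D_\lambda$ is a projective right module, and each
$E_\lambda1_i$ a projective left module, over the unital algebra $A_\lambda$.

For an $A_\lambda$-module $U$ and an $A$-module $V$, define
\begin{gather*}
j^\lambda_!U=D_\lambda\otimes_{A_\lambda}U,\qquad
j^\lambda_*U=\bigoplus_{i\in\bI}\Hom_{A_\lambda}(E_\lambda1_i,U),\\
F_\lambda V=E_\lambda\otimes_AV
=e_\lambda V\Big/\sum_{\mu<\lambda}e_\lambda Ae_\mu V.
\end{gather*}
The functors $j^\lambda_!$ and $j^\lambda_*$ are exact. Their values are
$A_{\geq\lambda}$-modules, which we regard as $A$-modules, and
$e_\lambda j^\lambda_!U=U=e_\lambda j^\lambda_*U$. The functor $F_\lambda$ is
right exact and takes free modules to projective modules. Both $F_\lambda$ and
$j^\lambda_!$ preserve admissibility, the latter because $1_ij^\lambda_!U$ is a
quotient of $1_iAe_\lambda\otimes_\kk U$. The basis of $D_\lambda$ and tensor-hom
adjunction give
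\begin{gather}
j^\lambda_!U=\bigoplus_{s\in\bS_\lambda}\bigoplus_{x\in\X(s)}x\otimes1_sU,
\qquad\text{with }x\otimes1_sU\cong q^{\deg x}1_sU,\label{jbasis}\\
\Hom_A(V,j^\lambda_*U)\cong\Hom_{A_\lambda}(F_\lambda V,U).\label{adj}
\end{gather}

Let $L_\lambda(b)$, $b\in\bB_\lambda$, represent the irreducible
$A_\lambda$-modules up to isomorphism and shift, with projective covers
$P_\lambda(b)$ and injective hulls $I_\lambda(b)$. Put
$\bB=\coprod_\lambda\bB_\lambda$. For $b\in\bB_\lambda$, write $\dot b=\lambda$
and
\[
\Delta(b)=j^\lambda_!P_\lambda(b),\quad
\bar\Delta(b)=j^\lambda_!L_\lambda(b),\quad
\bar\nabla(b)=j^\lambda_*L_\lambda(b),\quad
\nabla(b)=j^\lambda_*I_\lambda(b).
\]
Exactness gives $\Delta(b)\twoheadrightarrow\bar\Delta(b)$ and
$\bar\nabla(b)\hookrightarrow\nabla(b)$.

\begin{theorem}[Irreducible modules]\label{irr}
Each $\Delta(b)$ has a unique irreducible quotient $L(b)$, which is also the
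unique irreducible submodule of $\nabla(b)$. Every irreducible $A$-module is
isomorphic to a shift of $L(b)$ for exactly one $b\in\bB$.
\end{theorem}

\begin{proof}
Let $L$ be irreducible, with minimal weight $\lambda$. Then $L=Ae_\lambda L$, so
$J_{\not\geq\lambda}L=J_{<\lambda}e_\lambda L=0$. Thus $L$ is an
$A_{\geq\lambda}$-module with least weight $\lambda$, and $e_\lambda L$ is an
irreducible $A_\lambda$-module, say $q^dL_\lambda(b)$. Multiplication makes $L$ a
quotient of $q^d\bar\Delta(b)$, hence of $q^d\Delta(b)$.

Now take any $b\in\bB_\lambda$. Since $\Delta(b)$ is generated by
$e_\lambda\Delta(b)=P_\lambda(b)$, a submodule $U$ is proper exactly when
$e_\lambda U$ lies in the unique maximal submodule of $P_\lambda(b)$. So there is
a unique irreducible quotient $L(b)$. Its least weight is $\lambda$, and
$e_\lambda L(b)\cong L_\lambda(b)$. This proves the classification.

If $U$ is a non-zero submodule of $\nabla(b)$, then $F_\lambda U\neq0$ by
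\eqref{adj}. So $e_\lambda U$ is a non-zero submodule of $I_\lambda(b)$, and
contains $L_\lambda(b)$. Therefore $L_\lambda(b)$ generates the smallest non-zero
submodule of $\nabla(b)$. Its least weight space identifies it as $L(b)$.
\end{proof}

We write $P(b)$ and $I(b)$ for a projective cover and an injective hull of $L(b)$.

\section{\texorpdfstring{$\X$}{X}-free modules}\label{free}

Until Theorem~\ref{transfer}, modules are subject to no finiteness conditions. Let
$E=\bigoplus_\lambda E_\lambda$ and $FV=E\otimes_AV=\bigoplus_\lambda F_\lambda V$.

By a \emph{family} in $V$ we mean $G=\coprod_{s\in\bS}G(s)$, where $G(s)$ is an
indexed family of homogeneous vectors in $1_sV$. Each $v\in G(s)$ has an image in
$F_{\dot s}V\subseteq FV$. We call $G$ a \emph{frame} if these images form a basis
of $FV$. Frames exist, because $FV=\bigoplus_s1_sF_{\dot s}V$. Let $\X G$ denote
the products $xv$, indexed by all $s\in\bS$, $x\in\X(s)$ and $v\in G(s)$. Let
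$G_\Gamma$ be the union of the $G(s)$ with $\dot s\in\Gamma$.

Suppose that $\lambda$ is maximal in a finite lower set $\Gamma$, and put
$\Gamma'=\Gamma\setminus\{\lambda\}$. Then $V_\Gamma=Ae_\lambda V+V_{\Gamma'}$ and
$J_{<\lambda}V\subseteq V_{\Gamma'}$. So multiplication induces a surjective
homomorphism
\begin{equation}\label{pi}
\pi:j^\lambda_!F_\lambda V\twoheadrightarrow V_\Gamma/V_{\Gamma'}.
\end{equation}

\begin{lemma}\label{frames}
Let $G$ be a family in $V$.
\begin{enumerate}
\item If $\X G$ spans $V$, then the image of $G$ spans $FV$.
\item If $G$ is a frame, then $\X G_\Gamma$ spans $V_\Gamma$ for every finite
lower set $\Gamma$. Hence $\X G$ spans $V$.
\item If $G$ is a frame, the following are equivalent:
\begin{enumerate}
\item[(i)] $\X G$ is a basis of $V$;
\item[(ii)] for each $s\in\bS$, the members $xv$ of $\X G$ with
$x\in\bigcup_t\X(s,t)$ are linearly independent;
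\item[(iii)] all the maps \eqref{pi} are isomorphisms.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $1_sV$ is spanned by the $xv$ with $x\in\X(s,t)$ and $v\in G(t)$. If
$t=s$ then $xv=v$. Otherwise $\dot t<\dot s$, so $xv$ maps to zero in
$F_{\dot s}V$.

(2), (3) By \eqref{jbasis}, the domain of $\pi$ has a basis which $\pi$ sends to
the cosets of the $xv$ with $v\in G_\Gamma\setminus G_{\Gamma'}$. Induction on
$|\Gamma|$ gives (2), and also (iii)$\Rightarrow$(i). Clearly
(i)$\Rightarrow$(ii). If (ii) holds, then $1_s\ker\pi=0$ for all $s\in\bS$, because
$\X G_{\Gamma'}$ spans $V_{\Gamma'}$. So $\ker\pi$ has no weights, and is zero.
\end{proof}

\begin{definition}
A module is \emph{$\X$-free} if it satisfies the conditions of
Lemma~\ref{frames}(3). By (iii), this does not depend on the frame.
\end{definition}

We record three immediate consequences.
\begin{enumerate}
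\item[(F1)] \emph{Free modules are $\X$-free.} Indeed, the elements $hy$ in $A1_j$
form a frame $G$, and $\X G$ is a basis by (A1).
\item[(F2)] \emph{The module $j^\lambda_!U$ is $\X$-free, with
$F_\lambda j^\lambda_!U=U$ and $F_\mu j^\lambda_!U=0$ for $\mu\neq\lambda$.} The
first formula holds as there are no weights below $\lambda$. The rest follows from
\eqref{jbasis} and Lemma~\ref{frames}(1).
\item[(F3)] \emph{For a finite lower set $\Gamma$, the module $F_\lambda V_\Gamma$
is $F_\lambda V$ if $\lambda\in\Gamma$, and is zero otherwise. The module $V$ is
$\X$-free if and only if every $V_\Gamma$ is.} Here the first case holds because
$e_\mu V_\Gamma=e_\mu V$ for $\mu\in\Gamma$, and the second by
Lemma~\ref{frames}(1)--(2). So if $G$ is a frame of $V$, then $G_\Gamma$ is a
frame of $V_\Gamma$, which gives the last statement.
\end{enumerate}

The next lemma is the heart of the proof.

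\begin{lemma}\label{key}
Let $0\to K\to P\to V\to0$ be exact, with $P$ an $\X$-free module. Then $V$ is
$\X$-free if and only if $FK\to FP$ is injective. In that case, $K$ is $\X$-free.
\end{lemma}

\begin{proof}
Choose a family $G'$ in $K$ giving a basis for the image of $FK\to FP$, and a
family $G''$ in $P$ lifting a frame of $V$. As $F$ is right exact, $G'\sqcup G''$
is a frame of $P$. So $\X G'\sqcup\X G''$ is a basis of $P$, and $\X G'$ lies in
$K$. Consequently,
\begin{align*}
V\text{ is $\X$-free}
&\iff\X G''\text{ maps to a basis of }P/K\\
&\iff\X G'\text{ spans }K\\
&\iff G'\text{ is a frame of }K\\
&\iff FK\to FP\text{ is injective.}
\end{align*}
The third equivalence is Lemma~\ref{frames}(1)--(2), since $G'$ is linearly
independent in $FK$. When these conditions hold, $\X G'$ is a basis of $K$.
\end{proof}

\begin{theorem}\label{tor}
A module $V$ is $\X$-free if and only if $\Tor^A_1(E,V)=0$. In that case
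$\Tor^A_n(E,V)=0$ for all $n\geq1$, and
\begin{equation}\label{ext}
\Ext^n_A(V,j^\lambda_*W)\cong\Ext^n_{A_\lambda}(F_\lambda V,W)
\end{equation}
for all $n\geq0$, all $\lambda\in\Lambda$ and all $A_\lambda$-modules $W$.
\end{theorem}

\begin{proof}
Take $P$ to be free in Lemma~\ref{key}. The kernel of $FK\to FP$ is then
$\Tor^A_1(E,V)$, which gives the first statement. Since $K$ is $\X$-free whenever
$V$ is, the higher Tor groups vanish by dimension shifting. So $F_\lambda$ takes a
free resolution of $V$ to a projective resolution of $F_\lambda V$. Now apply
\eqref{adj}.
\end{proof}

The long exact sequence for Tor gives the following.

\begin{corollary}\label{extension}
If $0\to V'\to V\to V''\to0$ is exact and $V',V''$ are $\X$-free, then $V$ is
$\X$-free and $0\to FV'\to FV\to FV''\to0$ is exact.
\end{corollary}

It remains to detect $\X$-freeness by Ext groups. Call a set $\cW_\lambda$ of
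$A_\lambda$-modules a \emph{test set} if it has the following two properties.
\begin{enumerate}
\item[(W1)] Each $L_\lambda(b)$ embeds in a member of $\cW_\lambda$.
\item[(W2)] If $U$ is admissible and $\Ext^1_{A_\lambda}(U,W)=0$ for all
$W\in\cW_\lambda$, then $\Ext^n_{A_\lambda}(U,W)=0$ for all $W\in\cW_\lambda$ and
$n\geq1$.
\end{enumerate}
The modules $I_\lambda(b)$ obviously form a test set. So do the modules
$L_\lambda(b)$, by Lemma~\ref{nak}(2).

\begin{theorem}\label{transfer}
Fix a test set $\cW_\lambda$ for each $\lambda$. For an admissible $A$-module $V$,
the following are equivalent, where $\lambda$ ranges over $\Lambda$ and $W$ over
$\cW_\lambda$:
\begin{enumerate}
\item[(i)] $\Ext^1_A(V,j^\lambda_*W)=0$ for all $\lambda,W$;
\item[(ii)] $\Ext^n_A(V,j^\lambda_*W)=0$ for all $\lambda,W$ and all $n\geq1$;
\item[(iii)] $V$ is $\X$-free and $\Ext^1_{A_\lambda}(F_\lambda V,W)=0$ for all
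$\lambda,W$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{ext} and (W2), we have (iii)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(i) is trivial. Assume (i). Fix $\lambda$ and an exact sequence
$0\to K\to P\to V\to0$ with $P$ free. The map $f:F_\lambda K\to F_\lambda P$ has
cokernel $F_\lambda V$ and kernel $T=\Tor_1^A(E_\lambda,V)$. Let $C$ be its image.

Let $W\in\cW_\lambda$. By (i) and \eqref{adj}, every homomorphism
$F_\lambda K\to W$ factors through $f$. In particular, every homomorphism $C\to W$
extends to the projective module $F_\lambda P$, so
$\Ext^1_{A_\lambda}(F_\lambda V,W)=0$. Then (W2) gives
$\Ext^1_{A_\lambda}(C,W)\cong\Ext^2_{A_\lambda}(F_\lambda V,W)=0$. Hence every
homomorphism $T\to W$ extends to $F_\lambda K$. The extension factors through $f$,
so it vanishes on $T$. By (W1), we conclude that $T$ has no irreducible quotient.

On the other hand, $E_\lambda=e_\lambda A/e_\lambda J_{<\lambda}$, so $T$ embeds
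in $e_\lambda J_{<\lambda}\otimes_AV$. This is a quotient of the finite direct sum
$\bigoplus_{\mu<\lambda}e_\lambda Ae_\mu\otimes_\kk e_\mu V$, so it is bounded
below. Thus $T=0$ by Lemma~\ref{nak}(1). As $\lambda$ was arbitrary, $V$ is
$\X$-free by Theorem~\ref{tor}.
\end{proof}

\section{Good filtrations and BGG reciprocity}

We now translate the previous section into the language of flags. The following
notions are those of \cite[Def.~6.3, 6.4, 10.1, 10.2]{B}. For a finite lower set
$\Gamma$, put $e_\Gamma=\sum_{\lambda\in\Gamma}e_\lambda$ and
$V^\Gamma=\{v\in V\mid e_\Gamma Av=0\}$.

\begin{definition}
A \emph{$\bar\Delta$-layer} of type $\lambda$ is a module isomorphic to
$j^\lambda_!U$ with $U$ admissible. It is a \emph{$\Delta$-layer} if $U$ is also
projective. A \emph{$\bar\nabla$-layer} of type $\lambda$ is a module isomorphic
to $j^\lambda_*U$ with $U$ coadmissible. It is a \emph{$\nabla$-layer} if $U$ is
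also injective. A \emph{flag} of any of these four kinds is a finite filtration
whose sections are layers of that kind, of pairwise distinct types.

A module $V$ has an \emph{ascending} $\Delta$- or $\bar\Delta$-flag if $V_\Gamma$
has a flag of that kind for every finite lower set $\Gamma$. It has a
\emph{descending} $\nabla$- or $\bar\nabla$-flag if every $V/V^\Gamma$ has a flag
of that kind.
\end{definition}

In the rest of the article, $(\Theta,\Xi)$ stands for either
$(\Delta,\bar\nabla)$ or $(\bar\Delta,\nabla)$. We set
\[
\supp_\Theta(V)=\{\dot b\mid\Hom_A(V,\Xi(b))\neq0\},\qquad
(V:\Theta(b))_q=\overline{\dim_q\Hom_A(V,\Xi(b))}.
\]
The basis elements lying in $e_\Gamma Ae_\Gamma$ form a graded triangular basis of
that algebra, with poset $\Gamma$. So flags make sense for its modules too.

\begin{theorem}[Homological criteria for $\Delta$- and $\bar\Delta$-flags]\label{main}
For an admissible module $V$, the following are equivalent:
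\begin{enumerate}
\item[(a)] $V$ has an ascending $\Theta$-flag;
\item[(b)] the $e_\Gamma Ae_\Gamma$-module $e_\Gamma V$ has a $\Theta$-flag for
every finite lower set $\Gamma$;
\item[(c)] $\Ext^1_A(V,\Xi(b))=0$ for all $b\in\bB$;
\item[(d)] $\Ext^n_A(V,\Xi(b))=0$ for all $b\in\bB$ and $n\geq1$;
\item[(e)] $V$ is $\X$-free and, in the case $\Theta=\Delta$, every $F_\lambda V$
is projective.
\end{enumerate}
Moreover, $V$ has a $\Theta$-flag if and only if these conditions hold and
$\supp_\Theta(V)$ is finite.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{transfer} with the test sets $\{L_\lambda(b)\}$ if
$\Theta=\Delta$, and $\{I_\lambda(b)\}$ if $\Theta=\bar\Delta$. In view of
Lemma~\ref{nak}(2), this shows that (c), (d) and (e) are equivalent. Also, by
\eqref{adj} and Lemma~\ref{nak}(1), we have
$\supp_\Theta(V)=\{\lambda\mid F_\lambda V\neq0\}$.

Suppose that $V$ has a $\Theta$-flag with sections $j^{\lambda_r}_!U_r$. By (F2)
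and Corollary~\ref{extension}, $V$ is $\X$-free, $F_{\lambda_r}V\cong U_r$, and
the other $F_\lambda V$ vanish. So (e) holds and the support is finite. Applying
this to each $V_\Gamma$ and using (F3) gives (a)$\Rightarrow$(e).

Conversely, assume (e). Remove maximal elements from a finite lower set $\Gamma$
one at a time. By Lemma~\ref{frames}(3), this gives a filtration of $V_\Gamma$
with sections $j^\lambda_!F_\lambda V$ for $\lambda\in\Gamma$, which is a
$\Theta$-flag. This proves (a). If the support is finite, we may choose $\Gamma$
to contain it, and then $V=V_\Gamma$ by Lemma~\ref{frames}(2). The last assertion
of the theorem is now proved.

Finally, consider (b). For $\lambda\in\Gamma$, neither $A_\lambda$ nor
$F_\lambda V$ changes when $A,V$ are replaced by
$e_\Gamma Ae_\Gamma,e_\Gamma V$, since both are defined using only the $e_\mu$
with $\mu\leq\lambda$. So if $G$ is a frame of $V$, then $G_\Gamma$ is a frame of
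$e_\Gamma V$. By Lemma~\ref{frames}(3)(ii), $V$ is $\X$-free if and only if every
$e_\Gamma V$ is. Hence (e) holds for $V$ if and only if it holds for every
$e_\Gamma V$. This is equivalent to (b), by the last assertion of the theorem for
the algebras $e_\Gamma Ae_\Gamma$.
\end{proof}

The proof shows that the layer of type $\lambda$ in any $\Theta$-flag of $V$ is
$j^\lambda_!F_\lambda V$. The next corollary says that $(V:\Theta(b))_q$ is a
multiplicity in this layer.

\begin{corollary}\label{mult}
Let $V$ satisfy the conditions of Theorem~\ref{main}.
\begin{enumerate}
\item If $\Theta=\Delta$, then $j^\lambda_!F_\lambda V\cong
\bigoplus_{b\in\bB_\lambda}\Delta(b)^{\oplus(V:\Delta(b))_q}$. If
$\Theta=\bar\Delta$, then $(V:\bar\Delta(b))_q=[F_\lambda V:L_\lambda(b)]_q$ for
$b\in\bB_\lambda$.
\item For a finite lower set $\Gamma$, both $V_\Gamma$ and $V/V_\Gamma$ have
ascending $\Theta$-flags. The multiplicities of $\Theta(b)$ in them are
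$(V:\Theta(b))_q$ and $0$ if $\dot b\in\Gamma$, and are $0$ and $(V:\Theta(b))_q$
otherwise.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from \eqref{adj} and Section~\ref{prelim}. For (2), note from
(F3) that $V_\Gamma$ is $\X$-free and that $FV_\Gamma\to FV$ is the inclusion of
$\bigoplus_{\lambda\in\Gamma}F_\lambda V$. By Lemma~\ref{key}, $V/V_\Gamma$ is
$\X$-free, and $F(V/V_\Gamma)=\bigoplus_{\lambda\notin\Gamma}F_\lambda V$. Now use
condition (e) and \eqref{adj}.
\end{proof}

\begin{corollary}[Ext-orthogonality]\label{orth}
If $V$ has a $\Theta$-flag and $W$ has a $\Xi$-flag, then $\Ext^n_A(V,W)=0$ for
all $n\geq1$.
\end{corollary}

\begin{proof}
We may assume that $W$ is a layer $j^\lambda_*U$. By \eqref{ext}, the group in
question is $\Ext^n_{A_\lambda}(F_\lambda V,U)$. Either $F_\lambda V$ is
projective or $U$ is injective.
\end{proof}

\begin{corollary}[BGG reciprocity for projectives]\label{bgg}
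The module $P(b)$ has a $\Delta$-flag with top section $\Delta(b)$ and all other
sections of types $<\dot b$. For every $a\in\bB$,
\[
(P(b):\Delta(a))_q=\overline{[\bar\nabla(a):L(b)]_q}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{cover}, $P(b)$ is a summand of a shift of $A1_s$ for some $s$ with
$\dot s=\dot b$. So it is admissible, and $F_\lambda P(b)=0$ unless
$\lambda\leq\dot b$. Condition (c) of Theorem~\ref{main} is trivial, so there is a
$\Delta$-flag with top section $P(b)/P(b)_{<\dot b}$. This section is a direct sum
of shifted standard modules and has $L(b)$ as its only irreducible quotient, so it
is $\Delta(b)$. The formula is Lemma~\ref{cover} applied to
$\Hom_A(P(b),\bar\nabla(a))$. Here $\bar\nabla(a)$ is locally finite-dimensional,
because $E_{\dot a}$ is locally finite-dimensional and $L_{\dot a}(a)$ is
finite-dimensional.
\end{proof}

\section{Duality}

Exchanging $\X$ and $\Y$ gives a graded triangular basis of $A^\op$. Its Cartan
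algebras are the $A_\lambda^\op$, whose irreducible modules we label as
$L_\lambda(b)^\circledast$. For a right $A_\lambda$-module $U$, tensor-hom
adjunction gives
$(U\otimes_{A_\lambda}E_\lambda)^\circledast\cong j^\lambda_*(U^\circledast)$.
By \eqref{exttor} and Lemma~\ref{nak}(2), an admissible $U$ is projective if and
only if $U^\circledast$ is injective. So $\circledast$ exchanges
$\Delta\leftrightarrow\nabla$ and $\bar\Delta\leftrightarrow\bar\nabla$ between
the two algebras, for modules, layers and flags alike. Also
$(V/V^\Gamma)^\circledast\cong(V^\circledast)_\Gamma$ for locally
finite-dimensional $V$. Using \eqref{exttor}, the results of the last section for
$A^\op$ therefore read as follows.

\begin{theorem}[Homological criteria for $\nabla$- and $\bar\nabla$-flags]\label{dual}
For a coadmissible module $V$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ has a descending $\Xi$-flag;
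\item[(b)] $e_\Gamma V$ has a $\Xi$-flag for every finite lower set $\Gamma$;
\item[(c)] $\Ext^1_A(\Theta(b),V)=0$ for all $b\in\bB$;
\item[(d)] $\Ext^n_A(\Theta(b),V)=0$ for all $b\in\bB$ and $n\geq1$.
\end{enumerate}
Moreover, $V$ has a $\Xi$-flag if and only if these conditions hold and
$\{\dot b\mid\Hom_A(\Theta(b),V)\neq0\}$ is finite. Under conditions
{\rm(a)--(d)}, the multiplicities $(V:\Xi(b))_q=\dim_q\Hom_A(\Theta(b),V)$ satisfy
the dual of Corollary~\ref{mult}, with $V/V^\Gamma$ and $V^\Gamma$ in place of
$V_\Gamma$ and $V/V_\Gamma$.
\end{theorem}

\begin{corollary}[BGG reciprocity for injectives]\label{bgginj}
The module $I(b)$ has a $\nabla$-flag, and
$(I(b):\nabla(a))_q=\overline{[\bar\Delta(a):L(b)]_q}$ for every $a\in\bB$.
\end{corollary}

Suppose in addition that $A$ has a graded anti-automorphism $\tau$ fixing each
$1_i$. It preserves the ideals $J_\Gamma$ and exchanges $D_\lambda$ with
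$E_\lambda$. Assume, as in \cite[\S5]{B}, that each $L_\lambda(b)$ is self-dual
for $\circledast$ twisted by $\tau$. This twisted duality then exchanges
$\bar\Delta(a)$ with $\bar\nabla(a)$ and fixes $L(b)$. So the reciprocity formulae
become $(P(b):\Delta(a))_q=[\bar\Delta(a):L(b)]_q$ and
$(I(b):\nabla(a))_q=[\bar\nabla(a):L(b)]_q$.

\section{Homological dimensions and refinement}\label{more}

The proofs of the main results are complete, and we turn to the two supplements.
The first is \cite[Th.~11.6]{B} without its Noetherian hypotheses. It applies to
any unital $A$, after discarding the weights with $e_\lambda=0$. The bound has the
same shape as that of Dlab and Ringel \cite{DR1} for quasi-hereditary algebras.

\begin{theorem}
Suppose that $\Lambda$ is finite, with no chain of more than $\ell+1$ elements,
and that every $A_\lambda$ has left graded global dimension at most $d$. Then $A$
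has left graded global dimension at most $2\ell+d$.
\end{theorem}

\begin{proof}
We have $D_\lambda=Ae_\lambda/(Ae_\lambda)_{<\lambda}$. By (F1) and
Lemma~\ref{frames}(3), the module $(Ae_\lambda)_{<\lambda}$ is filtered by the
$j^\mu_!F_\mu Ae_\lambda$ with $\mu<\lambda$. As $F_\mu Ae_\lambda$ is projective,
this section is a summand of a direct sum of shifts of $D_\mu$. Induction on
$\lambda$ bounds the projective dimension $\pd D_\lambda$ by the length of the
longest chain descending from $\lambda$. So $\pd D_\lambda\leq\ell$, and by
symmetry $\pd E_\lambda\leq\ell$ as a right module.

Let $V'$ be an $\ell$th syzygy of any module $V$. Then
$\Tor^A_1(E,V')\cong\Tor^A_{\ell+1}(E,V)=0$. By Theorem~\ref{tor}, $V'$ is
$\X$-free, hence is filtered by the $j^\lambda_!F_\lambda V'$. Applying
$j^\lambda_!$ to a projective resolution of $F_\lambda V'$ of length at most $d$
gives $\pd j^\lambda_!F_\lambda V'\leq\ell+d$. Thus $\pd V\leq2\ell+d$.
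\end{proof}

For the second supplement, suppose as in \cite[\S12]{B} that each $A_\lambda$ has
its own graded triangular basis, with poset $\bB_\lambda$ and one irreducible
module for each weight. Write $\Theta_\lambda(b)$ and $\Xi_\lambda(b)$ for the
resulting $A_\lambda$-modules. The \emph{pure} modules are
$j^\lambda_!\Theta_\lambda(b)$ and $j^\lambda_*\Xi_\lambda(b)$. A \emph{pure
$\Theta$-flag} is a finite filtration with sections $j^{\dot b}_!U_b$ for distinct
$b\in\bB$, where $U_b$ is a $\Theta_{\dot b}$-layer of type $b$. Ascending pure
flags and pure $\Xi$-flags are defined in the evident way.

\begin{theorem}\label{pure}
For an admissible module $V$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ has an ascending pure $\Theta$-flag;
\item[(b)] $V$ is $\X$-free and every $F_\lambda V$ has a $\Theta_\lambda$-flag;
\item[(c)] $\Ext^1_A(V,j^\lambda_*\Xi_\lambda(b))=0$ for all $\lambda$ and
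$b\in\bB_\lambda$;
\item[(d)] $\Ext^n_A(V,j^\lambda_*\Xi_\lambda(b))=0$ for all $\lambda$,
$b\in\bB_\lambda$ and $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (F2), (F3) and Corollary~\ref{extension}, we have (a)$\Rightarrow$(b). Given
(b), the module $V_\Gamma$ is filtered by the $j^\lambda_!F_\lambda V$ with
$\lambda\in\Gamma$. Exactness of $j^\lambda_!$ refines this filtration to a pure
flag, giving (a). By Theorems~\ref{irr} and \ref{main} for $A_\lambda$, the
modules $\Xi_\lambda(b)$ form a test set, and $F_\lambda V$ has a
$\Theta_\lambda$-flag exactly when
$\Ext^1_{A_\lambda}(F_\lambda V,\Xi_\lambda(b))=0$ for all $b\in\bB_\lambda$. Now
apply Theorem~\ref{transfer}.
\end{proof}

In particular, $P(b)$ has a pure $\Delta$-flag, since it satisfies (c) and equals
$P(b)_{\leq\dot b}$. Also $\Ext^n_A(V,W)=0$ for $n\geq1$ whenever $V$ has a pure
$\Theta$-flag and $W$ has a pure $\Xi$-flag, by \eqref{ext} and
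Corollary~\ref{orth} for the algebras $A_\lambda$; this is \cite[Th.~12.8]{B}.

\end{document}
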